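\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\open}[1]{\mathring{#1}}

\begin{document}

\title{Realizing Branched Covers by Bisecting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Witte realized simple $(d+1)$-fold branched covers of the $d$-sphere as
  partial unfoldings of shellable spheres [Adv.\ Geom.\ 9, 2009]. We give a
  short proof of his theorem: color the vertices by local sheets of the cover,
  and keep bisecting monochromatic edges, giving each midpoint the next sheet
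  in a cyclic order. The argument works over every closed combinatorial
  manifold. We also show that a local condition at the singular points of the
  branching set, used tacitly in the original proof, is necessary and is not
  automatic.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:introduction}

\noindent
By Hilden~\cite{hilden} and Montesinos~\cite{montesinos} every closed oriented
3-manifold is a simple 3-fold branched cover of the sphere.
Piergallini~\cite{piergallini} and Iori~\& Piergallini~\cite{iori_piergallini}
proved analogous results for PL 4-manifolds, with four and five sheets
respectively. Izmestiev~\& Joswig~\cite{izmestiev_joswig} discovered that a
triangulation of the base alone can encode a branched cover. Their
\emph{partial unfolding} is a $(d+1)$-fold branched cover canonically attached
to a combinatorial $d$-manifold, and they determined which covers of
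3-manifolds branched over links occur among its components. Hilden,
Montesinos, Tejada~\& Toro~\cite{hmtt} gave a constructive treatment of the 2-
and 3-fold covers of~$\Sph^3$.

The step to arbitrary dimension is due to Witte~\cite[Theorem~2.1]{witte}. He
starts from a shellable sphere containing the branching set in its
co-dimension 2-skeleton, and subdivides edges until the partial unfolding is
the given cover. His proof follows a shelling. It distinguishes three ways of
attaching a facet, compares projectivities with monodromy after each step, and
has to control how the facets still to come are subdivided along the way. We
know of no other proof in this generality.

The proof below uses a single subdivision rule, applied in any order, and
compares the two covers only once, at the end. Neither a shelling nor the
group of projectivities enters the construction. Several ingredients are
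Witte's: he colors vertices by fixed points of the local monodromy and
subdivides edges whose ends have the same color, and
in~\cite[Theorem~3.1]{witte} he extends ordinary colorings by raising the
color by one at each such subdivision. (See Izmestiev, Klee~\&
Novik~\cite[Theorem~3.1]{ikn} for a related extension theorem and its
history.) What we add is to color the whole complex from the outset, and to
order the colors available at each face cyclically. Termination then follows
by cutting the cycle at an unused color, a device borrowed from Pollak's count
of parking functions; see Foata~\& Riordan~\cite{foata_riordan}.

The statement needs one correction. In~\cite{witte} the branching set may have
finitely many singular points, and no condition is imposed there. Read
literally, the theorem is then false (Example~\ref{exmp:suspension}): the cover
must admit a section near each singular point. The original proof uses this
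when it asserts that the local monodromy group of a face~$f$ has at least
$\dim f+1$ trivial orbits. The condition is void for non-singular branching
sets, and it is implied by the conclusion of the theorem. Thus we prove the
theorem for every cover for which it is true.

\subsubsection*{Outline of the paper.}
The rest of this section fixes notation and lists the standard facts we rely
on. Section~\ref{sec:realizing} contains the complete proof of Witte's
theorem, together with its extension to arbitrary closed combinatorial
manifolds. Section~\ref{sec:obstructing}, on which that proof does not depend,
shows that the local condition is necessary and gives the counterexample.

\subsection{Complexes and subdivisions.}
\label{sec:complexes}

Simplicial complexes are finite and geometrically realized, and faces are
non-empty. We write~$\open{f}$ for the relative interior of a face~$f$.
Let~$K$ be a closed combinatorial $d$-manifold. Its faces of dimension~$d$
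and~$d-1$ are the \emph{facets} and \emph{ridges}. Each ridge lies in two
facets, and any two facets containing a face~$f$ can be joined by successively
crossing ridges that contain~$f$. We denote by~$K^\circ$ the complement of the
co-dimension 2-skeleton in~$|K|$. If~$\tau$ is a face of a subdivision of~$K$,
its \emph{carrier} $\car(\tau)$ is the smallest face~$f$ of~$K$ containing it;
then $\open{\tau}\subset\open{f}$.

The \emph{stellar subdivision} of an edge $\{v,w\}$ introduces its
midpoint~$u$ and cuts every simplex containing the edge into two halves,
obtained by putting~$u$ in the place of~$v$ or of~$w$. Stellar subdivisions
preserve shellability (Provan~\& Billera~\cite[Corollary~2.9]{provan_billera})
and the property of being isomorphic to the boundary of a simplicial polytope
(Ewald~\& Shephard~\cite{ewald_shephard}). A shellable simplicial sphere is a
combinatorial sphere (Danaraj~\& Klee~\cite{danaraj_klee}).

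\subsection{The branched cover and its sections.}

A \emph{branched cover} $r:X\to Y$ of a manifold is understood in the sense of
Fox~\cite{fox}, as the completion of an ordinary covering. The space~$X$ may
be disconnected. The \emph{branching set}~$F$ is the smallest closed subset
of~$Y$ over whose complement~$r$ is a covering. Two branched covers are
\emph{equivalent} if they differ by homeomorphisms of the total spaces and of
the bases.

A point of~$F$ is \emph{non-singular} if it has a neighborhood~$N$ with
$(N,N\cap F)\cong(\RR^d,\RR^{d-2})$, and \emph{singular} otherwise. At a
non-singular point $\pi_1(N\setminus F)$ is generated by a meridian. As
in~\cite{witte}, the cover is \emph{simple} if there are only finitely many
singular points and each such meridian acts on the fiber as a transposition.

A \emph{section} over $U\subset Y$ is a continuous map $s:U\to X$ with
$r\circ s=\operatorname{id}_U$. If~$U$ is connected and misses~$F$, then two
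sections over~$U$ are either equal or \emph{disjoint}, that is, different at
every point.

Removing a subcomplex of co-dimension~2 does not disconnect a manifold, even
locally. Hence the uniqueness of completions takes the following form.

\begin{thm}[Fox~\cite{fox}]\label{thm:fox}
  Let~$L$ be a closed combinatorial manifold, and let $X\to|L|$ and
  $X'\to|L|$ be branched covers whose branching sets miss~$L^\circ$. Every
  isomorphism between their restrictions over~$L^\circ$ extends to a
  homeomorphism $X\to X'$ commuting with the projections.
\end{thm}

\subsection{The partial unfolding.}

Let~$L$ be a closed combinatorial $d$-manifold. For every facet~$\s$ and every
vertex~$v$ of~$\s$ take a copy $(\s,v)$ of~$\s$. Whenever two facets~$\s$
and~$\tau$ share a ridge~$\rho$, with remaining vertices $a\in\s$ and
$b\in\tau$, glue along~$\rho$
\begin{equation}\label{equ:gluing}
  (\s,v)\text{ to }(\tau,v)\text{ for each vertex $v$ of $\rho$,}
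  \qquad\text{and}\qquad (\s,a)\text{ to }(\tau,b).
\end{equation}
The result is the \emph{partial unfolding}~$\widehat{L}$, and forgetting the
labels defines a map $p:\widehat{L}\to L$.

\begin{thm}[{Izmestiev~\& Joswig~\cite[Section~4]{izmestiev_joswig}}]
  \label{thm:IJ}
  The map $p:\widehat{L}\to L$ is a $(d+1)$-fold branched cover whose
  branching set misses~$L^\circ$.
\end{thm}


\section{Realizing Branched Covers}
\label{sec:realizing}

\noindent
Our goal is Witte's theorem, with the condition at the singular points made
explicit.

\begin{thm}\label{thm:main}
  Let $d\geq2$, and let $r:X\to\Sph^d$ be a simple $(d+1)$-fold branched cover
  with branching set~$F$. Let~$S'$ be a shellable simplicial $d$-sphere, and
  $\varphi:\Sph^d\to|S'|$ a homeomorphism taking~$F$ into the co-dimension
  $2$-skeleton. If~$F$ has singular points, suppose that~$r$ has a section
  over a neighborhood of each of them.

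  Then finitely many stellar subdivisions of edges turn~$S'$ into a shellable
  $d$-sphere~$S$ for which $p:\widehat{S}\to S$ is equivalent to~$r$. If~$S'$
  is the boundary of a simplicial $(d+1)$-polytope, then so is~$S$.
\end{thm}

It costs nothing to work in greater generality. Let~$K$ be a closed
combinatorial $d$-manifold with $d\geq2$, and let $r:X\to|K|$ be any
$(d+1)$-fold branched cover whose branching set~$F$ misses~$K^\circ$. For a
face~$f$ of~$K$ let~$U_f$ be the union of the relative interiors of all facets
and ridges containing~$f$. This is a connected open subset of~$K^\circ$. A
\emph{sheet} at~$f$ is a section of~$r$ over~$U_f$, and~$C_f$ denotes the set
of these sheets; it has at most $d+1$ elements. For $g\subset f$ we have
$U_f\subset U_g$, so a sheet at~$g$ restricts to a sheet at~$f$.

\begin{thm}\label{thm:general}
  Suppose that
  \begin{equation}\label{equ:enough}
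    \#C_f\geq\dim f+1\qquad\text{for every face $f$ of $K$.}\tag{$*$}
  \end{equation}
  Then finitely many stellar subdivisions of edges turn~$K$ into a complex~$L$
  for which $p:\widehat{L}\to L$ is equivalent to~$r$.
\end{thm}

We describe the construction first. Lemmas~\ref{lem:equivalence}
and~\ref{lem:stops} then show that it is correct and that it stops, and
Lemma~\ref{lem:local} serves to verify~\eqref{equ:enough} for simple covers.

A \emph{coloring} of a subdivision of~$K$ assigns to each vertex~$v$ a sheet
$c_v\in C_{\car(v)}$. Note that~$c_v$ restricts to a sheet at every face
of~$K$ containing the point~$v$. An edge $\{v,w\}$ with carrier~$f$ is
\emph{conflicting} if~$c_v$ and~$c_w$ restrict to the same sheet at~$f$.

\subsubsection*{The construction.}
Choose a cyclic order on each set~$C_f$, and write~$s^+$ for the successor
of~$s$. No compatibility between these orders is required. Color the vertices
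of~$K$ arbitrarily, which is possible by~\eqref{equ:enough}, and repeat the
following step for as long as there is a conflicting edge.

\begin{quote}
  \emph{Pick any conflicting edge. Let~$f$ be its carrier and $s\in C_f$ the
    common color of its ends. Stellarly subdivide the edge, and give the new
    vertex the color $s^+\in C_f$.}
\end{quote}

\noindent
The new vertex has carrier~$f$, so each step yields a coloring again. Carriers
and sheets always refer to the original complex~$K$.

\begin{lem}\label{lem:equivalence}
  If a subdivision~$L$ of~$K$ has a coloring without conflicting edges, then
  $p:\widehat{L}\to L$ is equivalent to~$r$.
\end{lem}

\begin{proof}
  Since $L^\circ\subset K^\circ$, the map~$r$ is a covering over~$L^\circ$.
  Let~$\s$ be a facet of~$L$. For each edge $e=\{v,w\}$ of~$\s$ the
  colors~$c_v$ and~$c_w$ are different, hence disjoint, over the connected set
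  $U_{\car(e)}\supset\open{\s}$. So the colors of the $d+1$ vertices of~$\s$
  are exactly the $d+1$ sections of~$r$ over~$\open{\s}$. Mapping the interior
  of the copy $(\s,v)$ to~$X$ by~$c_v$ therefore identifies~$p$ with~$r$ over
  the interiors of the facets.

  Now let $\rho=\s\cap\tau$ be a ridge of~$L$, with~$a$ and~$b$ as
  in~\eqref{equ:gluing}. Over the contractible open set
  $W=\open{\s}\cup\open{\rho}\cup\open{\tau}$ the covering~$r$ is trivial,
  with $d+1$ sections. For each vertex~$v$ of~$\rho$ the color~$c_v$ is
  defined on all of~$W$, because the carriers of~$\s$,~$\rho$, and~$\tau$ are
  facets or ridges of~$K$ containing~$v$. This accounts for~$d$ of the
  sections. The remaining one can only be~$c_a$ over~$\open{\s}$ and~$c_b$
  over~$\open{\tau}$. Thus the sections of~$r$ continue across~$\rho$ by the
  rule~\eqref{equ:gluing}, and our identification extends over~$W$. The
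  sets~$W$ cover~$L^\circ$ and overlap only in interiors of facets. Hence~$p$
  and~$r$ are isomorphic over~$L^\circ$, and equivalent by
  Theorems~\ref{thm:fox} and~\ref{thm:IJ}.
\end{proof}

A step may create more conflicting edges than it removes. Progress is visible
inside a single simplex, where the colors develop as in
$(1,1,1)\to(1,1,2)\to(1,2,2)\to(1,2,3)$.

\begin{lem}\label{lem:stops}
  The construction stops after finitely many steps.
\end{lem}

\begin{proof}
  Otherwise some face~$f$ of~$K$ is the carrier of infinitely many of the
  subdivided edges. Choose~$f$ minimal with this property, and put $k=\dim f$
  and $m=\#C_f$. From some moment on no edge in the boundary of~$f$ is
  subdivided. Starting at that moment we watch the $k$-simplices which
  subdivide~$f$, and read the colors of their vertices as elements of~$C_f$.

  A step at an edge not contained in~$f$ leaves these simplices alone. Each of
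  the infinitely many other steps takes place at an edge with carrier~$f$, and
  cuts at least one of the simplices into two halves, its \emph{children}. The
  colors of a child arise from those of its parent by changing one occurrence
  of a repeated color~$s$ to~$s^+$. In particular, every color of the parent
  still occurs in the child.

  Let $\tau_0\supset\tau_1\supset\dots\supset\tau_n$ be a chain of successive
  children such that~$\tau_n$ has children as well. Then~$\tau_n$ has a
  repeated color, so it uses at most~$k$ colors, and $k<m$
  by~\eqref{equ:enough}. Some color is therefore missing from~$\tau_n$, and
  hence from every~$\tau_i$. Number the colors $1,2,\dots,m$ along the cyclic
  order so that this one comes last. Then the sum of the vertex colors grows
  by exactly one from~$\tau_i$ to~$\tau_{i+1}$. As this sum lies between~$0$
  and~$m^2$, we get $n\leq m^2$. So each of the finitely many $k$-simplices we
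  started with has only finitely many descendants, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:general}. It remains to count sheets, which can
be done near a single point of a face.

\begin{lem}\label{lem:local}
  Let~$f$ be a face of~$K$ and~$N$ a neighborhood of a point $y\in\open{f}$.
  If~$r$ has~$m$ pairwise disjoint sections over $N\setminus F$, then
  $\#C_f\geq m$.
\end{lem}

\begin{proof}
  For $0<t\leq1$ the map $h_t(z)=y+t(z-y)$ sends~$U_f$ into itself, and
  $h_\varepsilon(U_f)\subset N\setminus F$ for small $\varepsilon>0$. Given a
  section~$s$ over $N\setminus F$, lift the homotopy
  $(h_t)_{\varepsilon\leq t\leq1}$ starting from $s\circ h_\varepsilon$. It
  ends in a lift of the identity of~$U_f$, that is, in a sheet at~$f$.
  Disjoint sections give different sheets by uniqueness of path lifting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Identify~$\Sph^d$ with~$|S'|$ via~$\varphi$. We check~\eqref{equ:enough} for
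  a face~$f$ of $K=S'$ by means of Lemma~\ref{lem:local}. If~$\open{f}$
  contains a point outside~$F$, there are $d+1$ disjoint sections near that
  point. If~$\open{f}$ contains a non-singular point of~$F$, then
  $\dim f\leq d-2$, and the $d-1$ fixed points of the meridian give $d-1$
  disjoint sections over $N\setminus F$. Otherwise~$\open{f}$ consists of
  singular points and so is finite. Then~$f$ is a vertex, and the one section
  needed exists by hypothesis.

  Now take for~$S$ the complex provided by Theorem~\ref{thm:general}. It
  inherits shellability, and polytopality where applicable, from~$S'$; see
  Section~\ref{sec:complexes}.
\end{proof}

\begin{rem}
  A simple cover of degree at most~$d$ is brought to degree $d+1$ by adding
  disjoint copies of the base. It then has a global section, so
  Theorem~\ref{thm:main} applies whatever its singular points look like. This
  takes care of the covers in~\cite{hilden,montesinos,piergallini}, while
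  those in~\cite{iori_piergallini} have no singular points. Hence the
  applications to manifolds of dimension at most four
  in~\cite[Corollaries~2.6--2.8]{witte} follow as before.
  Theorem~\ref{thm:general} also supplies the extension to other base
  manifolds anticipated in~\cite[Remark~2.5]{witte}.
\end{rem}


\section{Recognizing Partial Unfoldings}
\label{sec:obstructing}

\noindent
We keep~$K$ and~$r$ as introduced before Theorem~\ref{thm:general}, and prove
the converse of that theorem. Consequently, if~$r$ is a partial unfolding at
all, then the construction of Section~\ref{sec:realizing} realizes it.

\begin{prop}\label{prop:necessary}
  Suppose that~$r$ is equivalent to $p:\widehat{L}\to L$ for some closed
  combinatorial $d$-manifold~$L$, not necessarily a subdivision of~$K$.
  Then~$r$ has a section near every point of~$|K|$, and~\eqref{equ:enough}
  holds.
\end{prop}

\begin{proof}
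  We use the equivalence to identify~$r$ with~$p$. Let~$g$ be a face of~$L$,
  let $z\in\open{g}$, and let~$v$ be a vertex of~$g$. Define~$s_v(z)$ as the
  point over~$z$ in the copy $(\s,v)$, where~$\s$ is a facet containing~$g$.
  The identifications over~$z$ are generated by the
  gluings~\eqref{equ:gluing} along ridges containing~$g$. These ridges connect
  all facets containing~$g$, and the gluings preserve each label which is a
  vertex of~$g$. Hence~$s_v(z)$ does not depend on~$\s$, and
  $s_v(z)\neq s_w(z)$ for different vertices $v,w$ of~$g$. The map~$s_v$ is
  defined on the open star of~$v$ and is continuous, being so within each
  facet. Thus every point of~$\open{g}$ has a neighborhood with $\dim g+1$
  pairwise disjoint sections.

  Now let~$f$ be a $k$-face of~$K$. An open $k$-cell does not embed in a
  complex of dimension less than~$k$, so~$\open{f}$ meets~$\open{g}$ for some
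  face~$g$ of~$L$ with $\dim g\geq k$. Lemma~\ref{lem:local} gives
  $\#C_f\geq k+1$.
\end{proof}

Finally we show that the condition at the singular points does not follow from
the other hypotheses of Theorem~\ref{thm:main}.

\begin{exmp}\label{exmp:suspension}
  A generic rational function of degree four is a simple 4-fold branched cover
  $q:\Sph^2\to\Sph^2$ with six branch points. Its suspension
  $r:\Sph^3\to\Sph^3$ is a simple 4-fold branched cover. The branching set
  consists of six arcs joining the two poles, and the poles are its only
  singular points. Moving the six branch points to the vertices of an
  octahedron places the branching set in the 1-skeleton of the boundary of the
  4-dimensional cross polytope, which is shellable.

  A section of~$r$ near a pole would restrict, on a nearby level sphere, to a
  section of~$q$. There is none, since away from the branch points~$q$ is a
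  connected 4-fold covering. By Proposition~\ref{prop:necessary} the cover~$r$
  is not equivalent to the partial unfolding of any combinatorial 3-sphere.
  This contradicts the literal statement of~\cite[Theorem~2.1]{witte}. It also
  shows that~\cite[Conjecture~2.11]{witte}, on realizing all branched covers
  of~$\Sph^d$ for $d\leq5$, fails even for simple $(d+1)$-fold covers.
\end{exmp}


\end{document}
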